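\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind}
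\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Heisenberg principal series and Casimir moments]
{Heisenberg principal series of Hermitian Lie groups
and three moments of a Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple Hermitian Lie group of rank $r\ge 2$, not locally
isomorphic to $Sp(r,\R)$, and let $I(\nu)$ be the spherical principal
series induced from its Heisenberg parabolic subgroup. G.~Zhang
described the Lie algebra action on $I(\nu)$ by an eight-term
recursion for spherical polynomials. Each coefficient is an affine
function of $\nu$ times a quotient of Harish-Chandra $C$-functions. We
give a short algebraic proof. The affine factors come from the
eigenvalues of one self-adjoint operator on a finite dimensional
space, and the quotients are the masses of its spectral measure. There
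are four masses, and three elementary moment computations determine
them.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main
theorem of Zhang \cite{Z1}. Let $G/K\subset V=\fp^+$ be an irreducible
bounded symmetric domain and $e\in V$ a minimal tripotent. The element
$\xi=e+\bar e$ defines a parabolic subgroup $P=MAN$ whose nilradical
is a Heisenberg group. The representation
$I(\nu)=\Ind_P^G(1\otimes e^\nu\otimes 1)$ is multiplicity free under
$K$, and each $K$-type contains one spherical polynomial
$\phi_{\mu,l}$. The theorem, stated below as Theorem \ref{main},
expands $\pi_\nu(\xi)\phi_{\mu,l}$ in spherical polynomials. The
reduction points and the complementary series can be read off from it.

The proof in \cite{Z1} has two main parts. One is a formula for the
product of $\ip{ke}{e}$ and $\phi_{\mu,l}(k)$. It is found by the
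method of Vretare \cite{Vr}, which passes to the spherical functions
of a non-compact dual with general spectral parameter and uses their
asymptotics, their Weyl group invariance and the evaluation of the
$C$-function for line bundles. The other is a differentiation formula.
It is found by restriction to $SL(2)\times SL(2)$, recursions in rank
one, and Weyl group symmetry again. In later work on other groups,
Zhang \cite{Z2} and van Haastrecht \cite{vH} reduce differentiation to
multiplication by the Casimir argument of Branson, \'Olafsson and
{\O}rsted \cite{BOO}. Their product formulas still rest on Vretare's
method. This combination is the simplest earlier route to the theorem
that we know. For $SU(p,q)$ there is also the explicit treatment of
Howe and Tan \cite{HT}, and Frahm, Weiske and Zhang \cite{FWZ} study
$I(\nu)$ through the Fourier transform on the Heisenberg group.

We show that the Casimir operator gives the product formula as well.
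Write $\phi_{\mu,l}(k)=\ip{kw}{w}$, with $w$ in a $K$-module $U$, and
put $u=e\otimes w\in V\otimes U$. Let $T$ be the Casimir operator of
$V\otimes U$, shifted by a suitable constant. Then
\[
2\,\pi_\nu(\bar e)\phi_{\mu,l}(k)=\ip{k(\nu-d_1+T)u}{u},
\]
where $2d_1+1=\dim N$. The vector $u$ is a sum of four eigenvectors of
$T$, and what has to be found is their lengths. These are determined
by $\ip{T^nu}{u}$ for $n\le 3$, which follow in a few lines from the
commutation relations in $\fk$. For $SU(p,q)$ the third moment is
replaced by another first moment.

Thus the proof needs no non-compact spherical functions, asymptotics,
symmetry in the spectral parameter, torus coordinates or rank one
recursions. The $C$-function appears only as a name for a product of
Gamma functions. Besides standard structure theory we quote one
result, Schlichtkrull's form of the Cartan--Helgason theorem, which is
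already needed to define $\phi_{\mu,l}$.

The displayed identity is a tensor product form of the spectrum
generating relation of \cite{BOO}, and we include its short proof. The
reading of product coefficients as squared lengths of components of
$e\otimes w$ is classical and is used in \cite{vH}. The idea of
writing the projections in a tensor product as polynomials in the
Casimir operator belongs to the theory of characteristic identities;
see \cite{Go, Ko}. Our contribution is Lemma \ref{moments} and the
derivation of the coefficients from it, which we have not found in the
literature.

Section \ref{prel} fixes the setting and Section \ref{deco} describes
the $K$-types. The theorem is proved in Section \ref{action}. In
Section \ref{conseq} we recall how it yields the reduction points and
the complementary series. The structure constants are listed in
Appendix \ref{app}.

\subsection*{Notation}
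The following symbols are used throughout.
\begin{enumerate}
\item $V=\C e+V_1+V_0$, the Peirce decomposition; $d_1=\dim V_1$.
\item $(\cdot,\cdot)$, the invariant bilinear form on $\fg^\C$ and its
dual form on weights; $\ip{\cdot}{\cdot}$, Hermitian products, linear
in the first variable.
\item $L\subset L_0$, the stabilizers in $K$ of $e$ and of $\C e$;
$\chi$, the character of $L_0$ on $\C e$ and its differential.
\item $\rho=(\rho_1,\rho_2)$, the half sum of the positive restricted
roots of $K/L_0$.
\item $U_{\mu,l}$, an irreducible $K$-module; $W_{\mu,l}$, the
corresponding $K$-type of $I(\nu)$; $\phi_{\mu,l}$, its spherical
polynomial.
\end{enumerate}

\section{Preliminaries}\label{prel}

Throughout, $\fg=\fk+\fp$ is a simple Hermitian Lie algebra of rank
$r\ge2$, not isomorphic to $\fsp(r,\R)$. We let $G$ be its connected
adjoint group and $K$ the maximal compact subgroup with Lie algebra
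$\fk$. For the Jordan theory see \cite{Lo, Ne}.

\subsection{The Jordan triple $V$}
Write $\fg^\C=V+\fk^\C+\bar V$, where $V=\fp^+$ and the bar is
conjugation with respect to $\fg$. Normalize the Killing form
$(\cdot,\cdot)$ so that long roots have square length $2$. For
$v,v'\in V$ put $\ip{v}{v'}=(v,\overline{v'})$ and
$D(v,v')=[v,\overline{v'}]\in\fk^\C$. The Jacobi identity and the
invariance of the form give, for $x,x'\in V$ and $X\in\fk^\C$,
\begin{gather}
D(v,v')x=D(x,v')v,\qquad (X,D(v,v'))=\ip{Xv}{v'},\label{D1}\\
[D(v,v'),D(x,x')]=D(D(v,v')x,x')-D(x,D(v',v)x').\label{D2}
\end{gather}
In every unitary representation of $K$ the adjoint of $D(v,v')$ is
$D(v',v)$.

Fix a minimal tripotent $e$, that is, a unit root vector of a long
root in $V$. The co-root $D(e,e)$ has eigenspaces $V_2=\C e$, $V_1$,
$V_0$ in $V$, with eigenvalues $2,1,0$, and $D(e,V_0)=0$. Let
$L_0=\{h\in K;\ he\in\C e\}$, define $\chi$ by $he=\chi(h)e$, and let
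$L=\ker\chi$. Then $K/L_0$ is a compact Hermitian symmetric space,
with
\[
\fk=\fl_0+\fq,\qquad \fq^\C=D(V_1,e)+D(e,V_1).
\]
The eigenvalues of $\ad D(e,e)$ on $D(V_1,e)$, $\fl_0^\C$, $D(e,V_1)$
are $-1,0,1$. Let $v_1,\dots,v_{d_1}$ be an orthonormal basis of
$V_1$. By \eqref{D1} we have $\chi=(\,\cdot\,,D(e,e))$ on $\fl_0^\C$,
and
\begin{equation}\label{chi}
\begin{gathered}
(\chi,\chi)=\chi(D(e,e))=2,\qquad \chi(D(v_j,v_n))=\delta_{jn},\\
(D(v_j,e),D(e,v_n))=\delta_{jn}.
\end{gathered}
\end{equation}

\subsection{The parabolic subgroup and the representation $I(\nu)$}
Let $\xi=e+\bar e\in\fp$. Let $\fn$ be the sum of the eigenspaces of
$\ad\xi$ with positive eigenvalues, and $\fm$ the orthogonal
complement of $\xi$ in its centralizer. Let $P=MAN$, with
$A=\exp\R\xi$, be the corresponding parabolic subgroup. Then
$M\cap K=L$, and the half sum of the positive roots takes the value
$\rho_\fg=d_1+1$ on $\xi$. For $\nu\in\C$ let $(I(\nu),\pi_\nu)$ be
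the $(\fg^\C,K)$-module of $K$-finite functions on $G$ with
\[
f(gm\exp(t\xi)n)=e^{-t\nu}f(g),\qquad m\in M,\ t\in\R,\ n\in N,
\]
under the left regular action. We identify $f$ with its restriction to
$K$, a function on $K/L$.

For $v\in V$ we have
\begin{equation}\label{mod}
Y_v:=2\bar v+2D(e,v)-\ip{e}{v}\bigl(\xi+D(e,e)\bigr)\in(\fm+\fn)^\C .
\end{equation}
Indeed, $Y_v$ equals $\bar e-e+D(e,e)$ for $v=e$, equals
$2(\bar v+D(e,v))$ for $v\in V_1$, and equals $2\bar v\perp\xi$ for
$v\in V_0$. By \eqref{D1} these are eigenvectors of $\ad\xi$ with
eigenvalues $2,1,0$.

\section{Decomposition of $L^2(K/L)$ and the Casimir eigenvalues}
\label{deco}

\subsection{The restricted roots of $K/L_0$}
The Jordan triple of $K/L_0$ is $V_1$; see Appendix \ref{app}. It has
rank two and has a frame consisting of minimal tripotents of $V$. We
take these as the basis vectors $v_1,v_2$. Put
$E_j=D(v_j,e)-D(e,v_j)$ for $j=1,2$. Then $\fh=\R iE_1+\R iE_2$ is
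maximal abelian in $i\fq$. Let $\alpha_1,\alpha_2$ be the basis dual
to $iE_1,iE_2$, and write $(\mu_1,\mu_2)$ for
$\mu_1\alpha_1+\mu_2\alpha_2$. By \eqref{chi}, the $\alpha_j$ are
orthogonal and have square length $\frac12$.

If $\fg\ne\fsu(r+b,r)$, then $V_1$ is irreducible under $L_0$, with
Jordan characteristic $(a_1,b_1)$, $a_1\ge1$. The positive restricted
roots $2\alpha_j$, $\alpha_1\pm\alpha_2$, $\alpha_j$ have
multiplicities $1,a_1,2b_1$, so that
\[
\rho_1=1+a_1+b_1,\qquad \rho_2=1+b_1 .
\]
In this case
\begin{equation}\label{genus}
\sum_{j=1}^{d_1}D(v_j,v_j)v=(\rho_1+1)v,\qquad v\in V_1 .
\end{equation}
Indeed, the sum acts on $V_1$ as a scalar by Schur's lemma. By
\eqref{D1} the scalar is
$\sum_j(D(v_j,v_j),D(v_1,v_1))=\tr_{V_1}D(v_1,v_1)$, which is the
genus $2+a_1+b_1$ of $V_1$.

If $\fg=\fsu(r+b,r)$, then
$K/L_0=\mathbb P^{r+b-1}\times\mathbb P^{r-1}$. The elements $E_1,E_2$
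lie in the ideals $\fsu(r+b)$, $\fsu(r)$ of $\fk$, respectively, and
$\rho=(r+b-1,r-1)$. In all cases $\rho_1+\rho_2=d_1$.

\subsection{The Cartan--Helgason theorem and spherical polynomials}
Let $\ft$ be a maximal abelian subspace of the centralizer of $\fh$ in
$i\fl_0$. Then $(\fh+\ft)^\C$ is a Cartan subalgebra of $\fk^\C$,
hence of $\fg^\C$. We order weights lexicographically, beginning with
$iE_1,iE_2$.

\begin{definition}
A vector $w$ in a $K$-module is \emph{$l$-spherical} if
$hw=\chi(h)^lw$ for all $h\in L_0$. A pair $(\mu,l)\in\Z^2\times\Z$ is
\emph{admissible} if $\mu_j\ge|l|$ and $\mu_j\equiv l\pmod 2$ for
$j=1,2$, and if moreover $\mu_1\ge\mu_2$ when $\fg\ne\fsu(r+b,r)$.
\end{definition}

We quote \cite[Theorem 7.2]{Sch}, applied to the simple factors of
$K$. The center of $K$ lies in $L_0$, so its action is prescribed by
$\chi^l$.

\begin{theorem}[Schlichtkrull]\label{CH}
The irreducible $K$-modules with a non-zero $l$-spherical vector are
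the modules $U_{\mu,l}$ of highest weight $\mu+l\chi|_\ft$, with
$(\mu,l)$ admissible. The vector is unique up to a scalar.
\end{theorem}

For a unit $l$-spherical vector $w\in U_{\mu,l}$ put
\[
f_z(k)=\ip{kw}{z},\qquad W_{\mu,l}=\{f_z;\ z\in U_{\mu,l}\},\qquad
\phi_{\mu,l}=f_w .
\]
Since $L_0/L\cong U(1)$, the Peter--Weyl theorem gives the
multiplicity free decomposition $I(\nu)=\bigoplus W_{\mu,l}$. The
element $\exp(\pi iD(e,e))\in K$ acts as $-1$ on $\fh$, so $U_{\mu,l}$
and its dual have the same $\fh$-weights. The dual is therefore
$U_{\mu,-l}$, and
\begin{equation}\label{conj}
\overline{\phi_{\mu,l}}=\phi_{\mu,-l}.
\end{equation}

Let $\{X_n\}$, $\{X^n\}$ be dual bases of $\fk^\C$, and let
$\Cas=\sum X_nX^n$.

\begin{lemma}\label{cas}
\begin{enumerate}
\item If $U_{\mu',l+1}$ occurs in $V\otimes U_{\mu,l}$, then
$\mu'-\mu\in\{\pm1\}^2$. In particular $V=U_{(1,1),1}$.
\item $\Cas$ acts on $U_{\mu,l}$ by
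$\frac12\sum_{j=1}^2\bigl((\mu_j+\rho_j)^2-\rho_j^2\bigr)+l^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two highest weights differ by a weight of $V$. This is a root
of $\fg^\C$, so its square length is at most $2$. Hence
$\sigma=\mu'-\mu$ satisfies $\frac12(\sigma_1^2+\sigma_2^2)\le2$. Both
$\sigma_j$ are odd, so $\sigma_j=\pm1$. For the last claim take
$(\mu,l)=(0,0)$ and note that $e$ is $1$-spherical.

(2) The half sum of the positive roots of $\fk^\C$ is $\rho+\rho_0$,
where $\rho_0$ is the half sum for the centralizer of $\fh$ in
$\fl_0^\C$. Since $\chi$ is a character, $\chi|_\ft\perp\rho_0$. The
eigenvalue is thus $(\mu,\mu+2\rho)+l^2(\chi|_\ft,\chi|_\ft)$. The
highest weight $\alpha_1+\alpha_2+\chi|_\ft$ of $V$ is a long root, so
$(\chi|_\ft,\chi|_\ft)=2-1=1$.
\end{proof}

\subsection{The Harish-Chandra $C$-function}
This function serves only to state the theorem in the form given in
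\cite{Z1}. Put
\[
\gamma_\beta(t,l)=
\frac{2^{-t}\,\Gamma(t)}
{\Gamma\bigl(\frac{t+\beta+l}2\bigr)\Gamma\bigl(\frac{t+\beta-l}2\bigr)} .
\]
Up to a constant factor, the $C$-function of $K/L_0$ (see \cite{Shi})
is
\[
C(-iy,l)=\gamma_{\rho_2}(y_1,l)\,\gamma_{\rho_2}(y_2,l)
\prod_{\pm}\frac{\Gamma\bigl(\frac{y_1\pm y_2}2\bigr)}
{\Gamma\bigl(\frac{a_1+y_1\pm y_2}2\bigr)}
\]
if $\fg\ne\fsu(r+b,r)$, and
$C(-iy,l)=\gamma_{\rho_1}(y_1,l)\gamma_{\rho_2}(y_2,l)$ if
$\fg=\fsu(r+b,r)$. For $\eps=\pm1$ put
\begin{equation}\label{quot}
c_\eps(y,l)=
\frac{C(-iy,l)}{C(-i(y+\alpha_1+\alpha_2),\,l+\eps)} .
\end{equation}
Since $\Gamma(t+1)=t\Gamma(t)$, this meromorphic function of $y$ is
rational:
\begin{equation}\label{rat}
c_\eps(y,l)=
\begin{cases}
\displaystyle\frac{y_1+y_2+a_1}{y_1+y_2}
\prod_{j=1}^2\frac{y_j+\rho_2+\eps l}{y_j},&\fg\ne\fsu(r+b,r),\\[3ex]
\displaystyle\prod_{j=1}^2\frac{y_j+\rho_j+\eps l}{y_j},
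&\fg=\fsu(r+b,r).
\end{cases}
\end{equation}

\section{The action of $\fg$ on $I(\nu)$}\label{action}

\begin{theorem}[Zhang \cite{Z1}]\label{main}
Let $\fg\ne\fsp(r,\R)$ be simple Hermitian of rank $r\ge2$, let
$\nu\in\C$, and let $(\mu,l)$ be admissible. For $\sigma\in\{\pm1\}^2$
write
\[
y=y(\sigma)=\bigl(\sigma_1(\mu_1+\rho_1),\ \sigma_2(\mu_2+\rho_2)\bigr).
\]
Then
\[
2^3\,\pi_\nu(\xi)\phi_{\mu,l}
=\sum_{\sigma\in\{\pm1\}^2}\ \sum_{\eps=\pm1}
(\nu+y_1+y_2-\rho_1-\rho_2)\,c_\eps(y,l)\,\phi_{\mu+\sigma,l+\eps}.
\]
The coefficient $c_\eps(y,l)$ is positive if $(\mu+\sigma,l+\eps)$ is
admissible. Otherwise it is zero and the term is omitted.
\end{theorem}

\begin{remark}
In \cite{Z1} the vector $y$ is written $s_\sigma(\mu+\rho)$ and the
coefficient is written $c_{\mu,l}(\mu+\sigma,l+\eps)$. We have
corrected two misprints of the May 2021 version. The shift in
\eqref{quot} is printed there as $\sigma_1\alpha_1+\sigma_2\alpha_2$
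in the statement, while the proof has $\alpha_1+\alpha_2$. Also, a
factor $\frac12$ is missing in the Gamma factors of $C$ that contain
$a_1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $2^3\pi_\nu(\bar e)\phi_{\mu,l}$ is the sum of the terms
with $\eps=1$, and that their coefficients have the stated signs. This
suffices, because $c_{-1}(y,l)=c_1(y,-l)$ and, by \eqref{conj},
$\pi_\nu(e)\phi_{\mu,l}$ is the complex conjugate of
$\pi_{\bar\nu}(\bar e)\phi_{\mu,-l}$.

Let $w\in U=U_{\mu,l}$ be a unit $l$-spherical vector. On $V\otimes U$
put
\[
\Omega=\sum_n X_n\otimes X^n,\qquad T=2\Omega+d_1-2l,\qquad
u=e\otimes w .
\]
By \eqref{D1} we have $\sum_n\ip{X_nv}{v'}X^n=D(v,v')$, so that
\begin{equation}\label{Omega}
\ip{\Omega(v\otimes z)}{v'\otimes z'}=\ip{D(v,v')z}{z'} .
\end{equation}

The vector $u$ is $(l+1)$-spherical, and so are its isotypic
components. By Theorem \ref{CH} and Lemma \ref{cas}(1) it is an
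orthogonal sum $u=\sum_\sigma u_\sigma$, where $u_\sigma$ is of type
$U_{\mu+\sigma,l+1}$, and $u_\sigma=0$ if $(\mu+\sigma,l+1)$ is not
admissible. Put $p_\sigma=\|u_\sigma\|^2$. The uniqueness of the
spherical vector gives
\begin{equation}\label{comp}
\ip{ku_\sigma}{u}=\ip{ku_\sigma}{u_\sigma}
=p_\sigma\,\phi_{\mu+\sigma,l+1}(k).
\end{equation}
By Lemma \ref{cas}(2), the operator
$2\Omega=\Cas_{V\otimes U}-\Cas_V-\Cas_U$ multiplies $u_\sigma$ by
$(y_1+y_2+2l+2)-(d_1+2)$. Hence
\begin{equation}\label{eig}
Tu_\sigma=(y_1+y_2)\,u_\sigma .
\end{equation}

\begin{lemma}\label{oper}
For $v\in V$, $z\in U$ and $k\in K$,
\[
2\,\bigl(\pi_\nu(\bar v)f_z\bigr)(k)=\ip{k(\nu-d_1+T)u}{v\otimes z}.
\]
\end{lemma}

\begin{proof}
Replacing $v,z$ by $k^{-1}v,k^{-1}z$, we may assume $k=1$. The left
side is then the derivative of $f_z$ at $1$ along $-2\bar v$. The
derivative is $0$ along $\fm+\fn$, it is $-\nu\ip{w}{z}$ along $\xi$,
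and it is $\ip{Xw}{z}$ along $X\in\fk^\C$. By \eqref{mod} the left
side therefore equals
\[
(\nu-2l)\ip{e}{v}\ip{w}{z}+2\ip{D(e,v)w}{z}.
\]
By \eqref{Omega} this is $\ip{(\nu-2l+2\Omega)u}{v\otimes z}$.
\end{proof}

Taking $v=e$, $z=w$ and using \eqref{comp} and \eqref{eig}, we get
\begin{equation}\label{half}
2\,\pi_\nu(\bar e)\phi_{\mu,l}
=\sum_\sigma(\nu+y_1+y_2-d_1)\,p_\sigma\,\phi_{\mu+\sigma,l+1}.
\end{equation}
We must show that $4p_\sigma=c_1(y,l)$. Put
\[
t_j=\rho_j+l,\qquad m=t_1+t_2=d_1+2l,\qquad R=y_1^2+y_2^2 .
\]
None of these numbers depends on $\sigma$.

\begin{lemma}\label{moments}
The vector $u'=(T-m)u$ satisfies
\[
\ip{u'}{u}=0,\qquad \|u'\|^2=R-t_1^2-t_2^2 .
\]
If $\fg\ne\fsu(r+b,r)$, then also $\ip{(T+a_1)u'}{u'}=0$.
\end{lemma}

\begin{proof}
We have $T-m=2\Omega-4l$, $D(e,e)w=2lw$ and $D(e,V_0)=0$. So
\eqref{Omega} gives
\[
u'=2\sum_{j=1}^{d_1}v_j\otimes w_j,\qquad w_j=D(e,v_j)w,
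\]
and this is orthogonal to $u$.

By \eqref{chi} and \eqref{D2},
\[
\Cas=\Cas_{\fl_0}
+\sum_j\bigl(2D(v_j,e)D(e,v_j)+[D(e,v_j),D(v_j,e)]\bigr),
\]
where the commutator equals $D(e,e)-D(v_j,v_j)$. It acts on $w$ by
$l$, and $\Cas_{\fl_0}$ acts on $w$ by $l^2(\chi,\chi)=2l^2$. Computing
$\ip{\Cas w}{w}$ also by Lemma \ref{cas}(2), we find
\[
\tfrac12(R-\rho_1^2-\rho_2^2)+l^2=2l^2+\tfrac12\|u'\|^2+ld_1 .
\]
This is the second formula.

Finally let $\fg\ne\fsu(r+b,r)$. By \eqref{D1}, \eqref{D2} and
\eqref{chi},
\[
D(v_j,v_n)w_j=(l+1)\delta_{jn}w_j-D\bigl(e,D(v_j,v_j)v_n\bigr)w .
\]
By \eqref{genus} the sum over $j$ is $(l-\rho_1)w_n$. Hence
\eqref{Omega} gives
\[
\ip{\Omega u'}{u'}=4\sum_{j,n}\ip{D(v_j,v_n)w_j}{w_n}
=(l-\rho_1)\|u'\|^2 ,
\]
and so $\ip{Tu'}{u'}=(d_1-2\rho_1)\|u'\|^2=-a_1\|u'\|^2$.
\end{proof}

For a function $F$ on $\{\pm1\}^2$ write
$\EE[F]=\sum_\sigma p_\sigma F(\sigma)$, so that $\EE[1]=1$. Consider
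the functions $s=y_1+y_2$ and $q=y_1y_2$, which satisfy $s^2=R+2q$. By
\eqref{eig}, the first two formulas of Lemma \ref{moments} say that
$\EE[s-m]=0$ and $\EE[(s-m)^2]=R-t_1^2-t_2^2$. Thus
\begin{equation}\label{two}
\EE[s]=t_1+t_2,\qquad \EE[q]=t_1t_2 .
\end{equation}

\smallskip
\emph{The case $\fg\ne\fsu(r+b,r)$.} Here $a_1=t_1-t_2$, and the third
formula says that $\EE[(s-m)^2(s+a_1)]=0$. Now $(s-m)(s+a_1)$ differs
from $2(q-t_2s)$ by a constant. Hence $\EE[(s-m)(q-t_2s)]=0$, that is,
\[
\EE[sq]=mt_1t_2+t_2(R-t_1^2-t_2^2)=t_2(R+a_1t_2).
\]
Since $|y_1|>|y_2|>0$, neither $s$ nor $q$ vanishes. For
$\tau\in\{\pm1\}^2$ we have
\[
\Bigl(1+\frac{s(\tau)}{s(\sigma)}\Bigr)
\Bigl(1+\frac{q(\tau)}{q(\sigma)}\Bigr)=4\delta_{\sigma\tau},
\]
because $q(\tau)=-q(\sigma)$ unless $\tau=\pm\sigma$, and
$s(-\sigma)=-s(\sigma)$. Multiply by $p_\tau$, sum over $\tau$, and
substitute $R=s^2-2q$. The result is
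\[
4p_\sigma=1+\frac{t_1+t_2}{s}+\frac{t_1t_2}{q}
+\frac{t_2(R+a_1t_2)}{sq}
=\frac{(s+a_1)(q+t_2s+t_2^2)}{sq}.
\]
As $q+t_2s+t_2^2=(y_1+t_2)(y_2+t_2)$, this is $c_1(y,l)$.

\smallskip
\emph{The case $\fg=\fsu(r+b,r)$.} Define $\Cas'$ and $\Omega'$ as
before, with the ideal $\fsu(r+b)$ in place of $\fk$. As in Lemma
\ref{cas}(2), $\Cas'$ acts on $U_{\mu,l}$ by
$\frac12((\mu_1+\rho_1)^2-\rho_1^2)+\kappa l^2$, where $\kappa$
depends only on $\fg$. Hence
\[
2\Omega'u_\sigma=(y_1-\rho_1+2\kappa l)\,u_\sigma .
\]
We have $\ip{Xw}{w}=l\ip{Xe}{e}$ for all $X\in\fk^\C$, since both
sides equal $l\chi(X)$ on $\fl_0^\C$ and vanish on $\fq^\C$. So
$\ip{\Omega'u}{u}$ is a fixed multiple of $l$. It follows that
$\EE[y_1]=\rho_1+\kappa'l$, where $\kappa'$ depends only on $\fg$. For
$(\mu,l)=((1,1),1)$ only $\sigma=(1,1)$ gives an admissible pair, so
$\kappa'=1$. Thus $\EE[y_1]=t_1$, and \eqref{two} gives $\EE[y_2]=t_2$
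and $\EE[y_1y_2]=t_1t_2$. Therefore
\[
4p_\sigma
=\sum_\tau p_\tau\prod_{j=1}^2\Bigl(1+\frac{y_j(\tau)}{y_j(\sigma)}\Bigr)
=\prod_{j=1}^2\Bigl(1+\frac{t_j}{y_j(\sigma)}\Bigr)=c_1(y,l).
\]

\smallskip
\emph{Positivity.} We now know that $c_1(y,l)=4\|u_\sigma\|^2$. This
is non-negative, and it is zero if $(\mu+\sigma,l+1)$ is not
admissible. Conversely, suppose that a factor in \eqref{rat} vanishes.
If it is the $j$-th factor of the product, then
$|y_j|\ge|l|+\rho_j$ forces $\mu_j=l$ and $\sigma_j=-1$. If it is
$y_1+y_2+a_1$, then $|y_1|-|y_2|=\mu_1-\mu_2+a_1$ forces $\mu_1=\mu_2$
and $\sigma=(-1,1)$. In neither case is $(\mu+\sigma,l+1)$ admissible.
Together with \eqref{half}, this proves the theorem.
\end{proof}

\begin{remark}
As a check, take $U=\bar V=U_{(1,1),-1}$ and $\sigma=(-1,-1)$. Then
$u_\sigma$ is the invariant component of $e\otimes\bar e$, so
$p_\sigma$ must be $1/\dim V$. For $\mathfrak e_{7(-25)}$ we have
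$y=(-12,-6)$, and \eqref{rat} gives
$p_\sigma=\frac14\cdot\frac23\cdot\frac23\cdot\frac13=\frac1{27}$.
\end{remark}

\section{Reduction points and complementary series}\label{conseq}

The following consequence is known, and its deduction is the standard
one; compare \cite{HT}. The range in (2) agrees with
\cite[Theorem 4.1]{FWZ}. Some of the bounds printed in the May 2021
version of \cite{Z1} differ from those below.

Put $\delta_0=a_1+1$ if $\fg\ne\fsu(r+b,r)$. For $\fg=\fsu(r+b,r)$ put
$\delta_0=1$ if $b$ is even and $\delta_0=0$ if $b$ is odd.

\begin{corollary}
Let $\nu=\rho_\fg+\delta$.
\begin{enumerate}
\item $I(\nu)$ is reducible if and only if $\nu\in2\Z$ and
$|\delta|\ge\delta_0$.
\item For real $\nu$, the module $I(\nu)$ is irreducible and
unitarizable if and only if $|\delta|<\delta_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Call $(\mu,l)\to(\mu+\sigma,l+\eps)$ a step if both pairs are
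admissible, and let $s=y_1+y_2$ as above. Let $f\in W_{\mu,l}$ and
$v\in V$. By Lemma \ref{oper} and its complex conjugate,
$\pi_\nu(v+\bar v)f$ has components only at the ends of steps. Each is
the corresponding component of $\re\ip{ke}{v}\,f(k)$ times the factor
$\nu-d_1+s=\delta+s+1$. By the positivity in Theorem \ref{main}, the
transition along a step vanishes only if this factor does.

(1) Steps are reversible, and from every pair other than $(0,0)$ some
step lowers $\max(\mu_1,\mu_2)$. So $I(\nu)$ is irreducible if no
factor vanishes. If the factor of a step with signs $\sigma$ vanishes,
then the $W_{\mu',l'}$ with
$\sum_j\sigma_j(\mu_j'+\rho_j)\le d_1-\nu$ span a proper non-zero
submodule. For $\sigma=(1,1),(1,-1),(-1,1),(-1,-1)$ the factor vanishes
when $\nu$ equals, respectively,
\[
-\mu_1-\mu_2,\quad 2\rho_2-(\mu_1-\mu_2),\quad
2\rho_1+(\mu_1-\mu_2),\quad 2d_1+\mu_1+\mu_2 .
\]
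For $\fsu(r+b,r)$ these values fill $2\Z$. Otherwise the third kind of
step needs $\mu_1-\mu_2\ge2$, and the values are the even integers
$\le2\rho_2$ or $\ge2\rho_1+2$. This proves (1), and also shows that
the minimum of $|s+1|$ over all steps is $\delta_0$.

(2) A $K$-invariant Hermitian form is a multiple $S_{\mu,l}$ of the
$L^2$-product on each $W_{\mu,l}$. Multiplication by $\re\ip{ke}{v}$
is symmetric, so the form is $\fg$-invariant if and only if
\[
(s+1+\delta)\,S_{\mu+\sigma,l+\eps}=(s+1-\delta)\,S_{\mu,l}
\]
for every step. If $I(\nu)$ is irreducible, a positive solution
requires $|\delta|<|s+1|$ for every step, that is,
$|\delta|<\delta_0$. Conversely, let $|\delta|<\delta_0$. Each step
changes exactly one of $\mu_1+\mu_2$ and $\mu_1-\mu_2$, and $s$
depends only on that one and on $\sigma$. The reverse step gives the
same equation. So there is a positive solution of the form
$S^+(\mu_1+\mu_2)\,S^-(\mu_1-\mu_2)$.
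\end{proof}

\appendix
\section{Table of the Peirce spaces $V_1$}\label{app}

The table follows from the classification of Jordan triples
\cite{Lo, Ne}. Roman numerals denote Cartan types.

\medskip
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
$\fg$ & $V_1$ & $(a_1,b_1)$ & $(\rho_1,\rho_2)$\\
\hline
$\fsu(r+b,r)$, $r\ge2$ & $\mathrm I_{1,r+b-1}\times\mathrm I_{1,r-1}$
 & -- & $(r+b-1,r-1)$\\
$\fso^*(2n)$, $n\ge4$ & $\mathrm I_{2,n-2}$ & $(2,n-4)$ & $(n-1,n-3)$\\
$\fso(n,2)$, $n\ge5$ & $\mathrm{IV}_{n-2}$ & $(n-4,0)$ & $(n-3,1)$\\
$\mathfrak e_{6(-14)}$ & $\mathrm{II}_5$ & $(4,2)$ & $(7,3)$\\
$\mathfrak e_{7(-25)}$ & $\mathrm V$ & $(6,4)$ & $(11,5)$\\
\hline
\end{tabular}
\end{center}

\end{document}
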